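\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Agw}{A_{\rm gw}}
\newcommand{\suml}{\sum_{\ell}(2\ell+1)}

\begin{document}
\title{Optimal Statistic at Any Signal Strength for a Stochastic Gravitational Wave Background in Pulsar Timing and Astrometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsars and stars respond to the same realization of a stochastic gravitational wave background, so the correlations of different pairs are not independent measurements. We construct the joint cross-correlation statistic that has minimum variance at any signal strength, for arbitrary sky positions and time sampling. It attains the Cram\'er--Rao bound when the noise of each object is unknown. We prove that its weights solve a linear system with condition number at most 4, provided that no individual star is signal dominated. The pair covariance matrix is never formed, and for a fixed set of wave modes each iteration has a cost linear in the number of stars. For a binary-inspiral spectrum, the mean of the weak-signal statistic saturates at 3.4 standard deviations as stars are added, while that of ours grows without bound. We solve the star--pulsar channel in closed form, give its exact null distribution, and bound its significance for every possible pulsar array. We also derive scaling laws for finite arrays, with error bounds, and upper limits valid for all sky positions.
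\end{abstract}

\maketitle

\section{Introduction}

Pulsar timing arrays (PTAs) now show evidence for a nanohertz gravitational wave background (GWB)~\cite{ng15,epta,ppta} with the angular correlations predicted by Hellings and Downs~\cite{hd}. The same waves displace the apparent positions of stars~\cite{book}. These displacements are correlated with each other and with the timing residuals~\cite{mihaylov,qin}, so an astrometric survey can test the PTA signal with unrelated instruments.

The usual tool for such searches is the optimal statistic~\cite{anholm,chamberlin}. Boddy, Hazboun, and Pardo~\cite{bhp} recently extended it to a joint PTA and relative astrometry detection (RAD) dataset and derived scaling laws in the manner of Ref.~\cite{siemens}. We call their estimator the \emph{pairwise} statistic. It weights each pair by the noise of its two members, and it is normalized by the variance it would have if all objects were uncorrelated. It has minimum variance when the signal is weak in the array as a whole. For an array of $N$ objects, that is more restrictive by a factor of order $N$ than a weak signal in each object. The covariance between pairs was left open in Ref.~\cite{bhp}.

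Several works go beyond the weak-signal limit. For pulsars, the effect of pair covariance was studied in Refs.~\cite{romano,ar23,gersbach}. Allen and Romano~\cite{ar25} obtained the minimum-variance estimator in terms of the inverse covariance of all pair products, but $10^6$ stars form $5\times10^{11}$ pairs. The condition that a filter contain no autocorrelations can instead be imposed with Lagrange multipliers. This device goes back to Rao~\cite{rao}, and van Haasteren, Allen, and Romano~\cite{npmv} used it for a PTA detection statistic. They showed that the resulting system is invertible and solved it for an uncorrelated null hypothesis. For astrometry, \c{C}al{\i}\c{s}kan \emph{et al.}~\cite{caliskan} included cosmic variance in harmonic-space forecasts for an idealized uniform sky, and found the exponents with which the signal-to-noise ratio (SNR) grows in one frequency bin. Joint Fisher forecasts appear in Refs.~\cite{cruz,vaglio}, and low-rank astrometric likelihoods in Ref.~\cite{gaia}.

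Here we obtain the exact joint statistic in a form that can be computed for a large survey. The central result is that the system for the multipliers has condition number at most 4, whatever the number and positions of the objects and however strong their collective signal. For pulsars, this is a consequence of the pulsar term. The same formulation gives SNR bounds for every geometry, and it shows that the harmonic-space SNR is attained by finite random arrays using cross correlations alone. The gain over the pairwise statistic is unbounded.

Sections~\ref{sec:conv} and \ref{sec:cov} set up the signal and its covariance. Section~\ref{sec:os} derives the statistic and solves the star--pulsar channel. Section~\ref{sec:scaling} gives the bounds and scaling laws and applies them to the survey of Ref.~\cite{bhp}. Section~\ref{sec:concl} summarizes, and the Appendix treats shared systematics and mode truncation. The speed of light is set to one.

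\section{Conventions}
\label{sec:conv}

\subsection{Correlation functions}

We adopt the normalizations of Ref.~\cite{bhp}. The GWB is Gaussian, stationary, isotropic, and unpolarized, with one-sided spectral density $S_h=\Agw^2f^{-1}(f/f_0)^{2\alpha}$. The power in one timing residual and in one component of a deflection is
\begin{equation}
\mathcal P^{pp}_{\rm GW}=\frac{S_h}{12\pi^2f^2}=\mathcal A_pf^{-\beta},\quad
\mathcal P^{\star\star}_{\rm GW}=\frac{S_h}{12}=\mathcal A_\star f^{-\gamma},
\end{equation}
with $\beta=3-2\alpha$ and $\gamma=1-2\alpha$. Numerical values refer to $\alpha=-2/3$ and $f_0=1\,{\rm yr}^{-1}$.

A wave traveling along $\hat k$ produces Earth terms in the redshift and deflection of a source in direction $\hat n$~\cite{book},
\begin{equation}
z=\frac{n^in^jh_{ij}}{2(1+\hat n\cdot\hat k)},\qquad
\delta n^i=(n^i+k^i)z-\tfrac12h^{i}{}_{j}n^j .
\label{eq:resp}
\end{equation}
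We make the standard distant-source approximations. The star term is dropped. The pulsar term has the same autocovariance as the Earth term and is uncorrelated with everything else.

The Earth-term redshift has cross spectrum $(S_h/3)\suml c_\ell P_\ell(\cos\theta_{ab})$, where~\cite{gair,roebber}
\begin{equation}
c_\ell=\frac{3}{2(\ell-1)\ell(\ell+1)(\ell+2)} .
\end{equation}
All multipole sums run over $\ell\ge2$.

\subsection{Decomposition of the deflection field}

For a plus-polarized wave of amplitude $h$ arriving from the north pole, Eq.~\eqref{eq:resp} gives
\begin{align}
z&=\tfrac12h(1+\cos\theta)\cos2\varphi,\nonumber\\
(\delta n_\theta,\delta n_\varphi)&=\tfrac12h\sin\theta\,(\cos2\varphi,\sin2\varphi).
\end{align}
On the sphere, the divergence of $\delta\vec n$ is therefore $2z$. Its curl is $2\tilde z$, where $\tilde z$ is the redshift of the same wave with its polarization rotated by $45^\circ$. For the GWB, $\tilde z$ has the same statistics as $z$, and parity makes the two uncorrelated.

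Thus the gradient ($E$) modes of the deflection are the redshift modes multiplied by $2/\sqrt{\ell(\ell+1)}$, up to a sign convention. The curl ($B$) modes are an independent copy that pulsars do not see, as found in Ref.~\cite{qin}. In units of $\mathcal P^{\star\star}_{\rm GW}$, both have the angular spectrum $4\pi e_\ell$, with
\begin{equation}
e_\ell=\frac{16c_\ell}{\ell(\ell+1)}=\frac{24}{(\ell-1)\ell^2(\ell+1)^2(\ell+2)} .
\end{equation}
The multipole sums telescope:
\begin{align}
\sum_{\ell\ge L}(2\ell+1)c_\ell&=\frac{3}{2(L^2-1)},\nonumber\\
\sum_{\ell\ge L}(2\ell+1)e_\ell&=\frac{12}{L^2(L^2-1)} .
\label{eq:tails}
\end{align}
At $L=2$ they equal $1/2$ and $1$.

\section{Covariance Matrices}
\label{sec:cov}

\subsection{Joint covariance}

Let $\mathbf s$ collect the data $\mathbf s_a$ of $N_p$ pulsars and $N_\star$ stars, after the deterministic model of each object has been projected out. Its covariance is
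\begin{equation}
\Sigma=D+\Agw^2\bar S .
\end{equation}
Here $\bar S$ is the Earth-term covariance at unit amplitude, \emph{including} its diagonal blocks. The positive definite matrix $D$ has one block per object and contains the noise and the pulsar terms.

All weights are computed for a fiducial $(\Agw,D)$. The whitened data $\mathbf y=D^{-1/2}\mathbf s$ have covariance $1+K$, where
\begin{equation}
K=\Agw^2D^{-1/2}\bar SD^{-1/2},\qquad W\equiv(1+K)^{-1}.
\end{equation}
We write $\Diag$ for the block-diagonal part of a matrix, $\preceq$ for the positive semidefinite order, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

The strength of the signal in a single object is measured by
\begin{equation}
k=\max_a\|K_{aa}\| .
\end{equation}
For a pulsar, $D_a$ contains the pulsar term, so $D_a\succeq\Agw^2\bar S_{aa}$ and $\|K_{aa}\|\le1$ at every amplitude. For a star, $\|K_{aa}\|$ is about $5\times10^{-7}$ in the survey of Sec.~\ref{sec:results}. We therefore have $k\le1$ in any realistic dataset, although $\|K\|$ can be of order $Nk$, with $N=N_p+N_\star$.

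\subsection{Mode representation}

Write $K=XX^T$, where $X$ maps independent unit-variance GWB amplitudes to the data. Its rows form blocks $X_a$, which we group into $X_p$ and $X_\star$. Define
\begin{align}
F&=X^TX=F_p+F_\star,&G&=(1+F)^{-1},\nonumber\\
\phi(x)&=x/(1+x),&H&=\phi(F),
\end{align}
and likewise $H_p=\phi(F_p)$ and $H_\star=\phi(F_\star)$. The nonzero eigenvalues of $F$ and $K$ agree, and $W=1-XGX^T$.

Section~\ref{sec:os} needs nothing more. For the scaling laws we use the customary model of independent Fourier bins $f_j=j/T$, $j\ge1$, up to the Nyquist frequency. Object $a$ has noise spectrum $\mathcal P_{a,\rm n}(f)$, equal and uncorrelated in the two components of a star. After timing residuals are converted to redshifts, each bin consists of two identical and independent real problems, its sine and cosine parts. In each of them
\begin{equation}
X_a=\begin{cases}
\sqrt{4\pi\nu_ac_\ell}\;\bigl(Y_{\ell m}(\hat n_a),\,0\bigr)&\text{pulsar},\\[2pt]
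\sqrt{4\pi\nu_ae_\ell}\;\bigl(\vec Y^E_{\ell m}(\hat n_a),\,\vec Y^B_{\ell m}(\hat n_a)\bigr)&\text{star}.
\end{cases}
\end{equation}
The two entries act on the $E$ and $B$ modes, and the harmonics are real and orthonormal. The single-object ratios are
\begin{equation}
\nu_a=\frac{\mathcal P^{pp}_{\rm GW}}{\mathcal P_{a,\rm n}+\mathcal P^{pp}_{\rm GW}/2}
\quad\text{and}\quad
\nu_a=\frac{\mathcal P^{\star\star}_{\rm GW}}{\mathcal P_{a,\rm n}}
\end{equation}
for pulsars and stars, so that $K_{aa}$ is $\nu_a/2$ and $\nu_a1_{2\times2}$, respectively.

The collective ratios are
\begin{equation}
\mu_p=\sum_{\rm pulsars}\nu_a\le2N_p,\qquad\mu_\star=\sum_{\rm stars}\nu_a .
\end{equation}
By the addition theorem, the average over $m$ of the diagonal entries of $F$ does not depend on the sky positions. It equals
\begin{equation}
\lambda^E_\ell=\mu_pc_\ell+\mu_\star e_\ell,\qquad\lambda^B_\ell=\mu_\star e_\ell .
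\label{eq:lambda}
\end{equation}
The weak-signal regime is the one in which all of these are small.

\section{Cross-Correlation Optimal Statistic}
\label{sec:os}

\subsection{The joint statistic}
\label{sec:joint}

A cross-correlation filter is a symmetric matrix $Q$ with $\Diag Q=0$. It defines the estimator
\begin{equation}
\hat A^2=\Agw^2\,\frac{\mathbf y^TQ\mathbf y}{\tr(QK)},
\label{eq:est}
\end{equation}
which is unbiased whatever the true amplitude and the true noise of each object. Introduce the inner product
\begin{equation}
(Q,Q')=\tr[Q(1+K)Q'(1+K)].
\end{equation}
In the fiducial model $\mathbf y^TQ\mathbf y$ has variance $2(Q,Q)$. The mean of $\hat A^2$ divided by its standard deviation is then
\begin{equation}
\rho(Q)=\frac{\tr(QK)}{\sqrt{2(Q,Q)}} .
\label{eq:rhoQ}
\end{equation}
The pairwise statistic corresponds to
\begin{equation}
Q_{\rm pw}=(1+\Diag K)^{-1}(K-\Diag K)(1+\Diag K)^{-1}.
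\label{eq:pw}
\end{equation}
The SNR quoted in Ref.~\cite{bhp} is Eq.~\eqref{eq:rhoQ} with $K$ replaced by $\Diag K$ in the inner product. We call this the \emph{nominal} SNR. It refers to a null hypothesis with no correlations of any kind, and it does not give the precision of $\hat A^2$.

To maximize Eq.~\eqref{eq:rhoQ}, define a map on symmetric block-diagonal matrices, together with a source term:
\begin{equation}
\Lop\Lambda=\Diag(W\Lambda W),\qquad J=\Diag(WKW).
\end{equation}
The map is self-adjoint and positive definite, since $\tr(\Lambda\Lop\Lambda)=\|W^{1/2}\Lambda W^{1/2}\|_F^2$. The optimal filter is
\begin{equation}
Q_*=W(K-\Lambda_*)W,\qquad\Lop\Lambda_*=J .
\label{eq:Qstar}
\end{equation}
The second equation states that $\Diag Q_*=0$. For any other cross-correlation filter,
\begin{equation}
(Q,Q_*)=\tr[Q(K-\Lambda_*)]=\tr(QK).
\label{eq:riesz}
\end{equation}
The Cauchy--Schwarz inequality then gives $\rho(Q)\le\rho(Q_*)\equiv\rho_{\rm joint}$, where
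\begin{equation}
2\rho_{\rm joint}^2=(Q_*,Q_*)=\tr H^2-\tr(J\Lop^{-1}J).
\label{eq:rhojoint}
\end{equation}
The first term is the information available with known noise, and the second is the cost of not knowing it. To first order in $K$, $Q_*=Q_{\rm pw}$. For pulsars alone, Eq.~\eqref{eq:Qstar} solves the optimization problem of Ref.~\cite{ar25} with all pairs included.

Nonquadratic estimators can do no better. Consider the family of models with amplitude $(1+t)\Agw^2$ and noise $D-tD^{1/2}\Lambda_*D^{1/2}$, for small $t$. The covariance of $\mathbf y$ changes by $t(K-\Lambda_*)$. The score at $t=0$ is therefore $U=\frac12\mathbf y^TQ_*\mathbf y+{\rm const}$, with variance $\rho_{\rm joint}^2$. Let $\hat B$ be any estimator of the squared amplitude that is unbiased for all amplitudes and block-diagonal noise near the fiducial values. Differentiating its mean gives ${\rm Cov}(\hat B,U)=\Agw^2$, and hence
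\begin{equation}
{\rm Var}\,\hat B\ge\Agw^4/\rho_{\rm joint}^2 .
\label{eq:crb}
\end{equation}
Equations~\eqref{eq:est} and \eqref{eq:Qstar} attain this bound.

\subsection{Solving for the weights}
\label{sec:solve}

The condition number of $\Sigma$ grows with the size of the array. That of $\Lop$ does not: \emph{for every dataset, the eigenvalues of $\Lop$ obey}
\begin{equation}
\frac{1}{(1+k)^2}\le\Lop\le1 .
\label{eq:cond}
\end{equation}

To prove this, take a symmetric block-diagonal $\Lambda$ with $\|\Lambda\|_F=1$. Express it in an eigenbasis of $K$, with eigenvalues $\sigma_i\ge0$. The numbers $p_{ij}=\Lambda_{ij}^2$ form a symmetric probability distribution, and
\begin{equation}
\tr(\Lambda\Lop\Lambda)=\sum_{ij}\frac{p_{ij}}{(1+\sigma_i)(1+\sigma_j)}\le1 .
\end{equation}
Because $\Lambda^2$ is block diagonal, the mean eigenvalue under this distribution involves only single objects:
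\begin{equation}
\sum_{ij}p_{ij}\sigma_i=\tr(\Lambda^2K)=\sum_a\tr(\Lambda_a^2K_{aa})\le k .
\end{equation}
The function $1/[(1+x)(1+x')]$ is jointly convex and decreasing, so Jensen's inequality gives the lower bound in Eq.~\eqref{eq:cond}.

For $k\le1$ the condition number is at most 4, and a simple iteration suffices. Starting from $\Lambda_0=0$, set
\begin{equation}
R_n=\Diag[W(K-\Lambda_n)W],\quad\Lambda_{n+1}=\Lambda_n+\tfrac85R_n .
\end{equation}
Then $R_{n+1}=(1-\frac85\Lop)R_n$, so $\|R_n\|_F\le(3/5)^n\|J\|_F$.

Every iterate provides a filter $Q_n=W(K-\Lambda_n)W-R_n$ with $\Diag Q_n=0$, and hence an exactly unbiased estimator. To bound its loss of precision, put $\Delta\Lambda=\Lambda_n-\Lambda_*$. Then $R_n=-\Lop\Delta\Lambda$ and $\Delta Q\equiv Q_n-Q_*=-W\Delta\Lambda W-R_n$, which gives
\begin{align}
(\Delta Q,\Delta Q)&=(R_n,R_n)-\tr(\Delta\Lambda\,\Lop\Delta\Lambda)\nonumber\\
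&\le(1+\|K\|)\tr[R_n^2(1+K)]\nonumber\\
&\le2(1+\|K\|)\|R_n\|_F^2 .
\end{align}
By Eq.~\eqref{eq:riesz}, $2[\rho_{\rm joint}^2-\rho(Q_n)^2]$ is the squared distance from $Q_*$ to the line spanned by $Q_n$. It is therefore at most $(\Delta Q,\Delta Q)$, and
\begin{equation}
\rho_{\rm joint}^2-\rho(Q_n)^2\le(1+\|K\|)\,\|J\|_F^2\,(9/25)^n .
\label{eq:conv}
\end{equation}
The number of iterations needed for a given accuracy grows only logarithmically with the size of the array.

No sum over pairs is required. From $W=1-XGX^T$ we have $J_a=X_aG^2X_a^T$ and
\begin{equation}
(\Lop\Lambda)_a=\Lambda_a-\Theta_a\Lambda_a-\Lambda_a\Theta_a+X_aGVGX_a^T,
\end{equation}
where $\Theta_a=X_aGX_a^T$ and $V=\sum_bX_b^T\Lambda_bX_b$. With $M$ modes and $m\le M$ data values per object, one iteration takes $O(NmM^2+M^3)$ operations. A direct inversion of the pair covariance takes $O(N^6m^6)$. The Appendix bounds the effect of keeping finitely many modes.

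\subsection{The star--pulsar channel}
\label{sec:cross}

To confirm a PTA signal with astrometry, one may wish to trust no correlation internal to either experiment. The argument of Sec.~\ref{sec:joint} applies with just two blocks, one for all pulsars and one for all stars. For cross spectra in general this problem leads to a Sylvester equation~\cite{vanneste}. Here it is solved by canonical correlations~\cite{hotelling}.

Let $\Sigma_p$ and $\Sigma_\star$ be the full covariances of the two datasets and $C$ their cross covariance. Let $r_i<1$ be the singular values of $\Sigma_p^{-1/2}C\Sigma_\star^{-1/2}$. In the singular bases, the whitened data $u_i$ and $v_i$ have unit covariance and $\langle u_iv_j\rangle=r_i\delta_{ij}$. The statistic $\sum_{ij}q_{ij}u_iv_j$ has mean $\sum_iq_{ii}r_i$ and variance
\begin{equation}
\sum_{ij}\bigl(q_{ij}^2+q_{ij}q_{ji}r_ir_j\bigr).
\label{eq:varq}
\end{equation}
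Off-diagonal weights leave the mean unchanged and can only increase the variance. The best estimator therefore has $q_{ii}=r_i/(1+r_i^2)$, and its squared SNR is
\begin{equation}
\rho_\times^2=\sum_i\frac{r_i^2}{1+r_i^2}.
\end{equation}

For detection, the relevant null hypothesis is that the two datasets are independent. The pulsars remain correlated with each other under this hypothesis. Only the first term of Eq.~\eqref{eq:varq} survives, so $q_{ii}=r_i$ maximizes the ratio of the mean to the null standard deviation. The maximum, $d$, obeys
\begin{equation}
d^2=\sum_ir_i^2=\tr(H_pH_\star),\qquad\tfrac12d^2\le\rho_\times^2\le d^2 .
\label{eq:d}
\end{equation}
The trace form follows from $X_p^T(1+X_pX_p^T)^{-1}X_p=H_p$ and its stellar counterpart.

Both statistics are simple in terms of the Wiener-filtered maps $\hat{\mathbf g}_p=(1+F_p)^{-1}X_p^T\mathbf y_p$ and $\hat{\mathbf g}_\star=(1+F_\star)^{-1}X_\star^T\mathbf y_\star$. The detection statistic is $\hat{\mathbf g}_p^T\hat{\mathbf g}_\star$, and the estimator is
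\begin{equation}
\hat A_\times^2=\Agw^2\,\rho_\times^{-2}\;\hat{\mathbf g}_p^T(1+H_\star H_p)^{-1}\hat{\mathbf g}_\star .
\end{equation}

The detection statistic can be calibrated exactly. It equals $\mathbf w^T\mathbf s_\star$ with $\mathbf w=\Sigma_\star^{-1}C^T\Sigma_p^{-1}\mathbf s_p$. Suppose the astrometric data are Gaussian with covariance $\Sigma_\star^0$ and independent of the pulsar data. Conditioning on $\mathbf s_p$ shows that
\begin{equation}
Z=\frac{\mathbf w^T\mathbf s_\star}{(\mathbf w^T\Sigma_\star^0\mathbf w)^{1/2}}
\end{equation}
is a standard normal variable. This holds for any distribution of the pulsar data, so errors in the pulsar noise model cannot change the false-alarm probability.

\section{Scaling Laws}
\label{sec:scaling}

We now use the Fourier-bin model. Since $W$ and $J$ do not couple different bins, neither does $\Lambda_*$. From here on, matrices refer to one real problem in one bin. Counting both real problems,
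\begin{align}
\rho_{\rm joint}^2&=\sum_j\rho_j^2,\qquad\rho_j^2=\tr H^2-\tr(J\Lop^{-1}J),\nonumber\\
d^2&=2\sum_j\tr(H_pH_\star).
\label{eq:bins}
\end{align}
The single-experiment SNRs $\rho_{\rm PTA}$ and $\rho_{\rm RAD}$ follow by dropping the other experiment.

\subsection{Arbitrary sky positions}

Let $\chi$ be a concave function and $\mathbf v$ a unit vector. Jensen's inequality gives $\mathbf v^T\chi(F)\mathbf v\le\chi(\mathbf v^TF\mathbf v)$. A second application, to the average over $m$, gives
\begin{equation}
\sum_m[\chi(F)]_{\ell m,\ell m}\le(2\ell+1)\chi(\lambda_\ell)
\label{eq:jensen}
\end{equation}
for the $E$ and $B$ modes separately, with $\lambda_\ell$ from Eq.~\eqref{eq:lambda}.

The function $\phi$ is concave. Its square is not, but it lies below the concave function
\begin{equation}
\psi(x)=\begin{cases}x/4,&x\le1,\\ \phi(x)^2,&x\ge1.\end{cases}
\end{equation}
For every placement of the stars and pulsars, it follows that
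\begin{equation}
\rho_{\rm joint}^2\le\sum_j\suml\bigl[\psi(\lambda^E_\ell)+\psi(\lambda^B_\ell)\bigr].
\label{eq:upper}
\end{equation}

For the cross channel, $H_\star\preceq1$, and $H_p$ is bounded by the projector onto the $E$ modes. Equation~\eqref{eq:jensen} then gives two ceilings:
\begin{align}
d^2&\le2\sum_j\suml\,\phi(\mu_pc_\ell),\label{eq:ceilp}\\
d^2&\le2\sum_j\suml\,\phi(\mu_\star e_\ell)\le2\sum_j\mu_\star .\label{eq:ceils}
\end{align}
The first holds for any astrometric survey, and the second for any PTA.

A similar limit applies to all tests, quadratic or not. The relative entropy between the joint distribution and the product of its marginals is the mutual information of the two datasets. It is at most the information that the stars carry about the $E$ modes. Split the stellar block of $K$ as $K_E+K_B$. For one real problem, that information is
\begin{equation}
\tfrac12\ln\frac{\det(1+K_E+K_B)}{\det(1+K_B)}\le\tfrac12\tr K_E=\tfrac12\mu_\star .
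\end{equation}
Relative entropy cannot increase under data processing. Any test of independence, with false-alarm probability $P_F$ and detection probability $P_D$, therefore obeys
\begin{equation}
P_D\ln\frac{P_D}{P_F}+(1-P_D)\ln\frac{1-P_D}{1-P_F}\le\sum_j\mu_\star .
\label{eq:anytest}
\end{equation}

We will need these sums at large $\mu$. Since $c_\ell\simeq3/(2\ell^4)$ and $e_\ell\simeq24/\ell^6$, they become Riemann sums in $\ell^2$. For $\chi=\phi,\phi^2,\psi$,
\begin{align}
\suml\chi(\mu c_\ell)&\sim(3\mu/2)^{1/2}\,\kappa_\chi(2),\nonumber\\
\suml\chi(\mu e_\ell)&\sim(24\mu)^{1/3}\,\kappa_\chi(3),
\label{eq:large}
\end{align}
where $\kappa_\chi(s)=\int_0^\infty\chi(u^{-s})\,du$. Explicitly,
\begin{align}
\kappa_\phi(s)&=\frac{\pi}{s\sin(\pi/s)},\qquad\kappa_{\phi^2}(s)=\frac{s-1}{s}\kappa_\phi(s),\nonumber\\
\kappa_\psi(s)&=\int_0^1\frac{du}{(1+u^s)^2}+\frac1{4(s-1)} .
\end{align}

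\subsection{Finite isotropic arrays}

Now let the positions be independent and uniform on the sky, with arbitrary fixed noise spectra. We write $\E$ for the average over positions. Then $F_0=\E F$ is diagonal, with the entries of Eq.~\eqref{eq:lambda}. Define $G_0=(1+F_0)^{-1}$, $H_0=\phi(F_0)$, and
\begin{equation}
\rho_0^2=\sum_j\suml\bigl[\phi(\lambda_\ell^E)^2+\phi(\lambda_\ell^B)^2\bigr].
\label{eq:rho0}
\end{equation}
This is the harmonic-space SNR of an idealized uniform sky with known noise, of the kind used in Ref.~\cite{caliskan}. A mode seen by both experiments is counted once, so the three channels do not add in quadrature.

\emph{The SNR of the finite array, with unknown noise, satisfies}
\begin{equation}
\E(\rho_{\rm joint}-\rho_0)^2\le(3+2k)^2\sum_j\epsilon_j^2,
\label{eq:finite}
\end{equation}
where $\epsilon_j^2=\sum_a[\tr(X_aG_0X_a^T)]^2$. By the addition theorem, $\epsilon_j$ is independent of the positions.

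To prove this, work in one bin and set
\begin{equation}
\Delta=G_0^{1/2}(F-F_0)G_0^{1/2},\qquad Y=G_0^{1/2}(1+\Delta)^{-1/2}.
\end{equation}
Then $YY^T=G\preceq1$ and $(XY)(XY)^T=1-W\preceq1$, so $Y$ and $XY$ are contractions. Also $H-H_0=G_0-G=Y\Delta Y^T$. With $\delta=\|\Delta\|_F$, we obtain
\begin{equation}
\|H-H_0\|_F\le\delta,\qquad\|X(G-G_0)X^T\|_F\le\delta .
\label{eq:contract}
\end{equation}
Since $0\preceq J_a\preceq X_aGX_a^T$, the second inequality implies $\|J\|_F\le\epsilon_j+\delta$. Equations~\eqref{eq:cond} and \eqref{eq:bins} give
\begin{equation}
\|H\|_F-(1+k)\|J\|_F\le\rho_j\le\|H\|_F .
\end{equation}
Combining these inequalities,
\begin{equation}
\bigl|\rho_j-\|H_0\|_F\bigr|\le(2+k)\delta+(1+k)\epsilon_j .
\end{equation}
Finally, $\Delta$ is a sum of independent centered terms, one per object, so
\begin{equation}
\E\delta^2\le\sum_a\E\|X_aG_0X_a^T\|_F^2\le\epsilon_j^2 .
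\end{equation}
The triangle inequality, applied to the position average and to the sum over bins, yields Eq.~\eqref{eq:finite}.

If objects of each type have equal noise, then $\epsilon_j^2=t_p^2/N_p+t_\star^2/N_\star$, where
\begin{align}
t_p&\le\suml\phi(\mu_pc_\ell),\nonumber\\
t_\star&\le2\suml\phi(\mu_\star e_\ell).
\end{align}
These sums are linear in $\mu$ at small $\mu$ and obey Eq.~\eqref{eq:large} at large $\mu$. Hence $t_p/\|H_0\|_F$ is $O[(1+\mu_p)^{1/4}]$ and $t_\star/\|H_0\|_F$ is $O[(1+\mu_\star)^{1/6}]$. For $k\le1$ we have $\mu_p\le2N_p$ and $\mu_\star\le N_\star$, so in root mean square
\begin{equation}
\rho_{\rm joint}/\rho_0=1+O\bigl(N_p^{-1/4}+N_\star^{-1/3}\bigr).
\label{eq:uniform}
\end{equation}
The constant does not depend on the amplitude, spectrum, or baseline. For a single experiment, only its own error term appears.

For the cross channel we can give bounds that are useful even for small arrays. Let $k_p$ and $k_\star$ be the largest $\|K_{aa}\|$ among pulsars and among stars in a given bin. Then
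\begin{multline}
2\sum_j\suml\,\phi\Bigl(\frac{\mu_pc_\ell}{1+k_p}\Bigr)\phi\Bigl(\frac{\mu_\star e_\ell}{1+k_\star}\Bigr)\le\E d^2\\
\le2\sum_j\suml\,\phi(\mu_pc_\ell)\,\phi(\mu_\star e_\ell).
\label{eq:sandwich}
\end{multline}
The two arrays are independent, so it suffices to prove $\phi[F_0/(1+k)]\preceq\E H\preceq H_0$ for each separately.

The upper bound is familiar from Gaussian process regression~\cite{opper}. With $\Gamma=F-F_0$, it follows by averaging
\begin{equation}
G=G_0-G_0\Gamma G_0+G_0\Gamma G\Gamma G_0 .
\end{equation}
For the lower bound, any symmetric $B$ obeys
\begin{equation}
G\preceq(1-BF)(1-FB)+BFB,
\end{equation}
because the difference is $(B-G)F(1+F)(B-G)$. Independence of the positions gives $\E\Gamma^2\preceq\sum_a\E X_a^TK_{aa}X_a\preceq kF_0$. Choosing $B=(1+k+F_0)^{-1}$, we find
\begin{equation}
\E G\preceq B[(1+k)^2+kF_0+F_0]B=(1+k)B,
\end{equation}
which is the required bound on $H=1-G$.

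\subsection{The weak signal regime}

When $\mu_\star\ll1$ in every bin, Eq.~\eqref{eq:sandwich} becomes $\E d^2\simeq2\sum_j\eta\,\mu_\star$. Here $\eta$ is the fraction of the astrometric $E$-mode power that the pulsars can predict. For signal-dominated pulsars, $\mu_p=2N_p$ and $k_p=1$, so
\begin{equation}
\suml e_\ell\phi(N_pc_\ell)\le\eta\le\suml e_\ell\phi(2N_pc_\ell).
\end{equation}
For 67 pulsars, $0.73\le\eta\le0.84$. Even an unlimited number of pulsars would raise the root mean square of $d$ by less than $18\%$.

In the nominal SNR, $\eta$ is replaced by $N_p\suml c_\ell e_\ell=0.0537N_p$. This exceeds the ceiling $\eta=1$ once $N_p\ge19$. The reason is that the nominal variance omits the correlations among the pulsars.

To quantify the omission, take equal noise for objects of each type. In one bin the pairwise cross statistic is proportional to $\mathbf y_p^TX_pX_\star^T\mathbf y_\star$. For independent datasets, its variance is $\tr[(F_p+F_p^2)(F_\star+F_\star^2)]$. The nominal value is $(1+k_p)(1+k_\star)\tr(F_pF_\star)$. We average both over positions, using
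\begin{equation}
\E F_p^2=k_p\,\E F_p+(1-N_p^{-1})(\E F_p)^2 .
\end{equation}
For signal-dominated pulsars and $\mu_\star\ll1$, their ratio is
\begin{equation}
1+(N_p-1)\frac{\suml c_\ell^2e_\ell}{\suml c_\ell e_\ell}=1+0.061(N_p-1).
\end{equation}
With 67 pulsars the ratio is $5.0$. A nominal $5\sigma$ cross correlation is then only $2.2$ null standard deviations from zero.

\subsection{The intermediate signal regime}

Take white noise levels $\mathcal P^p_{\rm WN}$ and $\mathcal P^\star_{\rm WN}$, and assume $1<\gamma<3$. Then $\mu_\star=(f/f_\star)^{-\gamma}$, with the collective crossover frequency
\begin{equation}
f_\star=\bigl(N_\star\mathcal A_\star/\mathcal P^\star_{\rm WN}\bigr)^{1/\gamma}.
\end{equation}
It exceeds the single-star crossover of Ref.~\cite{bhp} by the factor $N_\star^{1/\gamma}$.

For an increasing function $\chi$, comparing the sum over bins with an integral gives
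\begin{equation}
\sum_j\suml\chi(\mu_\star e_\ell)\le Tf_\star\,\kappa_\chi(\gamma)\,\mathcal Z,
\label{eq:riemann}
\end{equation}
where $\mathcal Z=\suml e_\ell^{1/\gamma}$ is finite for $\gamma<3$. Now let $Tf_\star$ and $f_{\rm Nyq}/f_\star$ become large. The ratio of the sum to the integral tends to one for each $\ell$. By dominated convergence, the same is true of the two sides of Eq.~\eqref{eq:riemann}.

For isotropic stars with $k\le1$, Eqs.~\eqref{eq:rho0} and \eqref{eq:uniform} therefore give
\begin{equation}
\rho_{\rm RAD}^2\sim2\kappa_{\phi^2}(\gamma)\,\mathcal Z\,Tf_\star .
\label{eq:radint}
\end{equation}
By Eq.~\eqref{eq:upper}, no placement can exceed this expression with $\kappa_\psi$ in place of $\kappa_{\phi^2}$. At $\gamma=7/3$ we have $\mathcal Z\simeq9.8$, $\kappa_{\phi^2}=0.789$, and $\kappa_\psi=0.862$. An isotropic survey is thus asymptotically within $5\%$ of the largest possible SNR. The limit is approached slowly, so Eq.~\eqref{eq:rho0} should be used at moderate $Tf_\star$.

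For the cross channel, Eq.~\eqref{eq:ceils} gives
\begin{equation}
d^2\le2\kappa_\phi(\gamma)\,\mathcal Z\,Tf_\star
\end{equation}
for every PTA and every geometry. Isotropic arrays reach this scaling. Suppose the pulsars are signal dominated across the band and $k_\star\ll1$. Then Eq.~\eqref{eq:sandwich} places $\E d^2/(2\kappa_\phi Tf_\star)$ asymptotically between $\suml e_\ell^{1/\gamma}\phi(N_pc_\ell)$ and the same sum with $2N_p$. For any number of stars, Eq.~\eqref{eq:ceilp} limits the contribution of one bin to $d^2$ to a value that grows as $\pi\sqrt{3N_p}$.

For pulsars, $\mu_p=2N_p/[1+2(f/f_p)^\beta]$, where $f_p=(\mathcal A_p/\mathcal P^p_{\rm WN})^{1/\beta}$. We take $N_p$ large and then $Tf_p$ large, with $f_p\ll f_{\rm Nyq}$. Equation~\eqref{eq:large} gives
\begin{equation}
\rho_{\rm PTA}^2\sim\frac\pi4\sqrt{3N_p}\;Tf_p\int_0^\infty\frac{du}{\sqrt{1+2u^\beta}} .
\end{equation}
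Since $\kappa_\psi(2)=\pi/8+1/2$, no placement improves on this SNR by more than $7\%$. Table~\ref{tab:laws} collects the exponents.

\begin{table}[t]
\caption{Asymptotic scaling for $\alpha=-2/3$, with $A=\Agw$. Pulsars are individually signal dominated and stars are individually noise dominated. The label ``weak'' means $Tf_\star\ll1$, and ``int.'' means $Tf_\star\gg1$. In the last two rows, the prefactor of our result stays bounded as $N_p$ grows.}
\label{tab:laws}
\begin{ruledtabular}
\begin{tabular}{lll}
&Nominal SNR~\cite{bhp}&This work\\ \hline
$\rho_{\rm PTA}$&$N_pA^{3/13}T^{1/2}$&$N_p^{1/4}A^{3/13}T^{1/2}$\\
$\rho_{\rm RAD}$, int.&$N_\star A^2T^{7/3}$&$N_\star^{3/14}A^{3/7}T^{1/2}$\\
$d$, weak&$(N_pN_\star)^{1/2}AT^{7/6}$&$N_\star^{1/2}AT^{7/6}$\\
$d$, int.&$(N_pN_\star)^{1/2}AT^{7/6}$&$N_\star^{3/14}A^{3/7}T^{1/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

The pairwise statistic does not share this growth. Let $N_\star\to\infty$ with isotropic, identical stars, holding the PTA, the band, and the single-star noise fixed. By the law of large numbers, $F/N_\star$ converges in Frobenius norm to the diagonal matrix with entries $\nu_je_\ell$, where $\nu_j$ is the single-star ratio in bin $j$. The star--star terms then dominate Eq.~\eqref{eq:pw}. With $w_j=\phi(\nu_j)$, the leading terms summed over all real problems are
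\begin{align}
\tr(Q_{\rm pw}K)&\sim4N_\star^2\sum_jw_j^2\suml e_\ell^2,\nonumber\\
(Q_{\rm pw},Q_{\rm pw})&\sim4N_\star^4\sum_jw_j^4\suml e_\ell^4 .
\end{align}
The number of stars cancels from Eq.~\eqref{eq:rhoQ}:
\begin{equation}
\rho(Q_{\rm pw})^2\to2\,\frac{[\suml e_\ell^2]^2}{\suml e_\ell^4}\,\frac{(\sum_jw_j^2)^2}{\sum_jw_j^4}.
\end{equation}
The angular factor, including the 2, is $10.30$. For $\nu_j\ll1$ and many bins, the frequency factor is $\zeta(2\gamma)^2/\zeta(4\gamma)=1.096$, where $\zeta$ is the Riemann zeta function. Hence
\begin{equation}
\rho(Q_{\rm pw})\to3.4 .
\label{eq:sat}
\end{equation}
In this limit the joint pairwise statistic measures $\Agw^2$ to only $30\%$, even if the PTA alone would do better. In the same limit $\rho_{\rm joint}\ge\rho_{\rm RAD}\propto N_\star^{1/6}$, by Eqs.~\eqref{eq:large} and \eqref{eq:uniform}. The gain from the exact weights is therefore unbounded.

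\subsection{Results for an example survey}
\label{sec:results}

The example of Ref.~\cite{bhp} has $\Agw=2\times10^{-15}$ and a five-year overlap. It contains 67 pulsars timed to 100~ns every 14 days, and $10^6$ stars measured to $0.1$~mas every 30 minutes. These values give
\begin{equation}
\mu_\star=0.531\,j^{-7/3},\qquad\mathcal P^{pp}_{\rm GW}/\mathcal P^p_{\rm WN}=46.9\,j^{-13/3}.
\end{equation}
The numbers below are direct evaluations of the sums above.

For isotropic arrays, Eq.~\eqref{eq:sandwich} gives $0.91\le\E d^2\le1.03$. The cross channel thus has an optimal SNR of $1.0$, while the nominal SNR in the same bins is $2.1$. Equation~\eqref{eq:ceils} gives $d\le1.23$ for any PTA. Reference~\cite{bhp} replaces the sum over bins by $T\int_{1/T}df$ and quotes $1.4$. With that convention, our ceiling is $0.89$.

Moreover, $\sum_j\mu_\star=0.75$, whereas the left side of Eq.~\eqref{eq:anytest} is $0.83$ at $P_F=0.05$ and $P_D=0.5$. No test of independence can reach even this modest performance with that astrometric survey.

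The astrometric quadrupole becomes signal dominated when $\mu_\star e_2=1$ in the first bin. This happens at $T\simeq14$~yr, long before the single-star transition at about $2\times10^3$~yr.

Finally, consider $10^9$ stars with the same noise and a five-year baseline. Equation~\eqref{eq:rho0} gives $\rho_{\rm RAD}\simeq9$, and Eq.~\eqref{eq:finite} bounds its root-mean-square error by $0.01$. The pairwise statistic has a nominal SNR near 290, but it is already close to the limit in Eq.~\eqref{eq:sat}. The exact weights reduce the variance of the amplitude estimate by a factor of about 7.

\section{Conclusions}
\label{sec:concl}

We have derived the minimum-variance cross-correlation statistic for joint timing and astrometric data at any signal strength. Its weights follow from a system with condition number at most 4, so the covariance between pairs can be included exactly without being constructed. No estimator that is unbiased under unknown single-object noise is more precise. The star--pulsar channel has a closed form and an exact null distribution. Its significance is limited by each experiment separately, and a few tens of signal-dominated pulsars already predict most of the astrometric $E$-mode signal.

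The optimality shown here concerns amplitude estimation and, for the cross channel, the SNR against independence. We do not claim maximum detection probability at a fixed false-alarm rate~\cite{npmv}. The statistics allow arbitrary sampling and model fits, but they assume a Gaussian GWB of specified spectral shape. The scaling laws also assume independent Fourier bins and neglect the power removed by fits. The error bound in Eq.~\eqref{eq:finite} is too loose to be informative for 67 pulsars, for which Eq.~\eqref{eq:rhojoint} should be evaluated directly. We have not implemented the statistic or applied it to data.

\appendix
\section{Extensions of the Optimal Statistic}

\subsection{Shared systematics}

Attitude, clock, and ephemeris errors affect many objects at once. Let $\Pi$ project the whitened data orthogonally to a linear model of these errors. We restrict to filters with $Q=\Pi Q\Pi$ and $\Diag Q=0$, and replace $W$ by $\Pi(1+K')^{-1}\Pi$, where $K'=\Pi K\Pi$. Since $Q(1+K)W=Q$ still holds, so does Eq.~\eqref{eq:riesz}. The filter in Eq.~\eqref{eq:Qstar} is again optimal, and Eq.~\eqref{eq:crb} holds among estimators that depend only on $\Pi\mathbf y$.

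It remains to bound $\Lop$. Let $k'=\max_a\|K'_{aa}\|$ and $\tau=\max_a\|(1-\Pi)_{aa}\|$. Assume $\tau<1/2$, which is the classical leverage condition for variance estimation~\cite{horn,dobriban}. For $\|\Lambda\|_F=1$ and $\Lambda'=\Pi\Lambda\Pi$,
\begin{align}
\|\Lambda'\|_F^2&\ge1-2\tr[\Lambda^2(1-\Pi)]\ge1-2\tau,\nonumber\\
\tr(\Lambda'^2K')&\le\tr(\Lambda^2K')\le k' .
\end{align}
The argument of Sec.~\ref{sec:solve}, applied to $\Lambda'/\|\Lambda'\|_F$, gives
\begin{equation}
\frac{(1-2\tau)^3}{(1-2\tau+k')^2}\le\Lop\le1 .
\end{equation}
The system stays well conditioned if $k'$ is of order one and no single object dominates the fit of a shared parameter.

\subsection{Mode truncation}

Write $K=K_L+K_t$, where $K_L$ contains the retained modes, and build and normalize the filter with $K_L$. Since $K_L\preceq K$, truncation does not increase $k$. The omitted modes shift the mean of $\mathbf y^TQ\mathbf y$ by $\tr(QK_t)$, and its standard deviation is at least $\sqrt2\|Q\|_F$. The bias, in units of the standard deviation, is therefore at most
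\begin{equation}
\|K_t\|_F/\sqrt2\le\tr K_t/\sqrt2 .
\end{equation}
If the multipoles $\ell<L$ are kept, Eq.~\eqref{eq:tails} gives, for each real problem,
\begin{equation}
\tr K_t=\frac{3\mu_p}{2(L^2-1)}+\frac{24\mu_\star}{L^2(L^2-1)} .
\end{equation}
The required resolution is thus set by the collective ratios $\mu_p$ and $\mu_\star$.

\end{document}
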